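\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NS}{\operatorname{NS}}

\begin{document}

\title[Four-Manifolds and Singular Projective Surfaces]
{Simply Connected Four-Manifolds with the Homotopy Type of a Projective Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a closed, simply connected, oriented smooth $4$-manifold is homotopy equivalent to a complex projective variety, singularities being allowed, if and only if it is almost complex. More generally, every indefinite or diagonal unimodular form with odd $b^+$ is the cup product form of a simply connected projective surface satisfying Poincar\'e duality. It is also the form of a normal Moishezon surface which is an integral homology manifold. All other unimodular forms with odd $b^+$ are realized by projective surfaces up to a radical. In the opposite direction, the signature of a projective variety with Poincar\'e duality is the degree of its Hodge L-class, so that Wall's Poincar\'e complexes with nonmultiplicative signature are not projective.
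\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The homotopy type of a closed, simply connected, oriented $4$-manifold is determined by its intersection form, and every unimodular form occurs for a topological manifold. Far fewer forms occur for nonsingular projective surfaces. By the Hodge index theorem, the number $b^+$ of positive eigenvalues is odd. In addition, the form is subject to the theorems of Rokhlin and Donaldson and to the Bogomolov--Miyaoka--Yau inequality. For instance, no definite form of rank greater than one occurs, see \cite{peters}. We show that for singular surfaces these additional restrictions disappear, even if Poincar\'e duality is retained.

Our starting point is Banagl's paper \cite{banagl}. It proves that the intersection homology signature is multiplicative under finite covers, in contrast to the signature of Wall's Poincar\'e complexes \cite{wall}. This is applied there to a case of the Brasselet--Sch\"urmann--Yokura conjecture \cite{bsy} on the equality of topological and Hodge L-classes. The conjecture has since been proved for rational homology manifolds \cite{fp}, \cite{fps}, and a proof of its intersection cohomology version is given in the recent preprint \cite{tan}. We take up the converse problem, which the last section of \cite{banagl} treats for the signatures of singular $K3$ surfaces: which of the topological types permitted by Hodge theory are realized by varieties?

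Throughout, homotopy equivalences preserve fundamental classes, and complex spaces carry their complex orientation. The following is the main result. It is proved in Section \ref{sec.proof}.

\begin{thm}[Realization]\label{thm.main}
Let $M$ be a closed, simply connected, oriented topological $4$-manifold whose intersection form is indefinite or diagonalizable. The following are equivalent:
\begin{enumerate}
\item $b^+(M)$ is odd.
\item $M$ is homotopy equivalent to a complex projective variety.
\item $M$ is homotopy equivalent to a normal Moishezon surface which is an integral homology manifold.
\end{enumerate}
The variety in (2) can be taken to be an irreducible surface, and the surface in (3) to have at most one singular point.
\end{thm}

Smooth manifolds satisfy the hypothesis by Donaldson's theorem \cite{donaldson}. A smooth $M$ is almost complex precisely when $b^+(M)$ is odd \cite[\S 1.4]{gs}. Hence:

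\begin{cor}\label{cor.smooth}
A closed, simply connected, oriented smooth $4$-manifold is homotopy equivalent to a complex projective variety if and only if it admits an almost complex structure compatible with its orientation.
\end{cor}

Thus $\#3\,\C P^2$ and the $K3$ surface with its orientation reversed have the homotopy type of projective surfaces. We can treat the nondiagonalizable definite forms as well, at the price of additional $2$-spheres.

\begin{thm}\label{thm.stable}
Let $M$ be any closed, simply connected, oriented topological $4$-manifold. Some finite wedge $M\vee S^2\vee\cdots\vee S^2$ is homotopy equivalent to a complex projective variety if and only if $b^+(M)$ is odd. A unimodular form is the cup product form, modulo its radical, of a simply connected irreducible projective surface if and only if its $b^+$ is odd.
\end{thm}

We do not know whether the spheres can be omitted for these definite forms. In the presence of a fundamental group there is a further obstruction. We show in Theorem \ref{thm.hodge} that the cup product signature of a projective variety with Poincar\'e duality is the degree of its Hodge L-class. It is therefore multiplicative under finite covers.

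Singular surfaces homotopy equivalent to $\C P^2$ were constructed by Brenton \cite{brenton}. Simpson \cite{simpson} and Kapovich--Koll\'ar \cite{kk} showed that nonnormal projective varieties have arbitrary finitely presented fundamental groups; they do not prescribe the whole homotopy type. We are not aware of an earlier realization theorem for general intersection forms.

Our projective surfaces are also nonnormal. They arise from a nonsingular surface by pinching a connected curve onto a line. This cuts the second cohomology down to a sublattice, which is unimodular only if the polarization has the least volume that the lattice allows. Section \ref{sec.ample} constructs such polarizations. Following K\"uchle \cite{kuechle}, we use an inequality of Ein and Lazarsfeld, but we must deal with fractional classes and infinitely near points. Section \ref{sec.pinch} reduces the realization of a lattice to that of the orthogonal complement of a single vector. All the complements that we need are derived from one series of extremal elliptic surfaces, studied in Section \ref{sec.elliptic}. Transcendental lattices of other such series were computed by Degtyarev \cite{degtyarev}. We close with examples.

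\section{The Hodge Signature of Varieties with Poincar\'e Duality}\label{sec.hodge}

Varieties are reduced and defined over $\C$, but may be reducible. We begin with the necessary condition in the realization theorems.

\begin{lemma}\label{lem.odd}
Let $X$ be a projective variety with $H^4(X;\Q)\cong\Q$ and $H^i(X;\Q)=0$ for $i>4$. Then the cup product form on $H^2(X;\R)$ has an odd number of positive eigenvalues.
\end{lemma}

\begin{proof}
The variety has dimension two and exactly one two-dimensional component. Let $Y$ be a projective resolution of that component. The form of $X$ is pulled back from the image $V$ of $H^2(X;\R)$ in $H^2(Y;\R)$. This image is a Hodge substructure and contains a $(1,1)$-class of positive square, the pullback of an ample class. The form is positive definite on the even-dimensional space $V\cap(H^{2,0}\oplus H^{0,2})$. By the Hodge index theorem it has exactly one positive eigenvalue on $V\cap H^{1,1}$.
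\end{proof}

For compact $X$, the degree of the Hodge L-class $T_{1*}(X)$ of \cite{bsy} is
\[ \chi_1(X)=\sum_{k,p}(-1)^{k+p}\dim \operatorname{Gr}_F^pH^k(X;\C). \]
The next statement is a short consequence of the Hodge theory of intersection cohomology. It makes no assumption on the local topology of $X$.

\begin{thm}\label{thm.hodge}
Let $X$ be a connected projective variety of even dimension $n$ whose rational cohomology ring satisfies Poincar\'e duality. Then the signature $\sigma(X)$ of the cup product on $H^n(X;\R)$ equals $\chi_1(X)$. If $X$ is a Poincar\'e complex and $X'\to X$ a connected covering of finite degree $d$, then $\sigma(X')=d\,\sigma(X)$.
\end{thm}

\begin{proof}
By duality, $X$ has a single component $X_0$ of dimension $n$. The natural map $H^*(X;\Q)\to IH^*(X_0;\Q)$ is a morphism of mixed Hodge structures. It commutes with multiplication by an ample class $h$ and carries the cup product pairing to the intersection pairing. As the former is nondegenerate, the map is injective. In particular $H^k(X)$ is pure of weight $k$.

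The hard Lefschetz theorem and the Hodge--Riemann relations hold for $IH^*(X_0)$, see \cite{saito}, \cite[\S 2.2]{dcm}. So $h^k:H^{n-k}(X)\to H^{n+k}(X)$ is injective, and hence bijective by duality. Primitive classes of $X$ are primitive in $IH^*(X_0)$, so they satisfy the Hodge--Riemann relations. The classical computation with the Lefschetz decomposition now gives $\sigma(X)=\sum(-1)^qh^{p,q}(X)=\chi_1(X)$.

A finite cover $p:X'\to X$ of a projective Poincar\'e complex is again projective and Poincar\'e. We have $p_*T_{1*}(X')=d\,T_{1*}(X)$ by the Verdier--Riemann--Roch formula \cite[Cor. 3.1]{bsy}. Taking degrees proves the last claim.
\end{proof}

Wall \cite{wall} constructed $4$-dimensional Poincar\'e complexes with fundamental group of prime order whose signature is not multiplicative. By Theorem \ref{thm.hodge}, they are not homotopy equivalent to projective varieties, with either orientation.

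\section{Ample Classes of Small Volume}\label{sec.ample}

From now on $S$ denotes a simply connected nonsingular projective surface, and cohomology has integer coefficients. We use the following result of Ein and Lazarsfeld \cite[\S 1]{el}: if $(D_t)$ is a nonconstant one-parameter family of reduced irreducible curves on a nonsingular projective surface, and $(x_t)$ a family of points with $\operatorname{mult}_{x_t}D_t\geq n$, then $D_t^2\geq n(n-1)$.

Let $E$ be an irreducible curve on such a surface. Consider the triples $(D,x,n)$, where $D\neq E$ is an irreducible curve, $x\in E$, $\operatorname{mult}_xD\geq n\geq1$ and $D^2<n(n-1)$. They form countably many algebraic families, and $D$ is constant in each irreducible one. So only countably many points of $E$ occur. We call them \emph{special}.

Fix $p_1\in S$. Inductively, blow up $p_i$, obtaining an exceptional curve $E_i$, and choose a point $p_{i+1}\in E_i$ which is not special. We also take $p_{i+1}$ off the strict transforms of the earlier exceptional curves and of any one curve of $S$ given in advance. We call $(p_i)$ a \emph{general chain} at $p_1$.

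For an irreducible curve $D\subset S$, let $n_i$ be the multiplicity of its strict transform at $p_i$. Then $n_1\geq n_2\geq\cdots$. Since $p_j$ is not special,
\begin{equation}\label{equ.el}
\sum_{i=1}^{j}n_i^2-D^2\leq n_j\qquad\text{whenever }j\geq2\text{ and }n_j>0.
\end{equation}

\begin{prop}\label{prop.ample}
Let $L\subset\NS(S)$ be a sublattice containing an ample class. Let $\zeta\in L\otimes\Q$ and $0<\epsilon\leq1$ be such that $Z^2-\epsilon\in\Z$ for all $Z\in\zeta+L$. Fix a general chain, a very ample class $H$ and an integer $N\geq2$. Then there is a class $Z\in\zeta+L$ such that $Z-NH$ is ample and, with $r=Z^2-\epsilon$,
\[ Z\cdot D>n_1+\cdots+n_r\qquad\text{for every irreducible curve }D\subset S. \]
\end{prop}

\begin{proof}
Avoiding countably many hyperplanes, choose an ample class $A\in L\otimes\R$ such that every rational class orthogonal to $A$ is orthogonal to all of $L$. For $t>0$ choose $Z_t\in\zeta+L$ with $Z_t-tA$ bounded. There is a $c>0$ such that $Z_t-ctH$ is ample for large $t$. We show that $Z=Z_t$ has the required property for all large $t$. Below, ``bounded'' means bounded independently of $t$ and $D$.

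Suppose that $D$ violates the inequality, and put
\[ s=\sum_{i=1}^rn_i,\qquad u=s-Z\cdot D\geq0,\qquad \nu=\frac sr,\qquad \Delta=\sum_{i=1}^r(n_i-\nu)^2. \]
Let $j\leq r$ be the last index with $n_j>0$. Since $Z\cdot D>H\cdot D\geq n_1$, we have $j\geq2$. Let $\delta$ be the component of $D$ orthogonal to $Z$, so that $\delta^2\leq0$. Then (\ref{equ.el}) reads
\begin{equation}\label{equ.main}
\Big(\frac{s^2}{r}-\frac{(s-u)^2}{r+\epsilon}\Big)-\delta^2+\Delta\ \leq\ n_j\ \leq\ \nu+\sqrt{\Delta}.
\end{equation}
As $0\leq u<s$, the term in parentheses is at least $\epsilon\nu^2/2$, and also at least $u\nu$. The first estimate shows that $\nu$ and $\Delta$ are bounded. Hence so are $n_j$, $\delta^2$ and $u\nu$.

Let $n$ be an integer nearest to $\nu$, and put
\[ k=\sum_{i=1}^r(n_i-n)=s-rn,\qquad b=\sum_{i=1}^r(n_i-n)^2. \]
From $|n_i-n|\leq2|n_i-\nu|$ we get $|k|\leq b\leq4\Delta$, so $k$ and $b$ are bounded. If $n=0$, then $s$ is bounded, which contradicts $s\geq Z\cdot D\geq ct$. Thus $n\geq1$ and $\nu\geq\frac12$, and $u$ is bounded.

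Consider the class $\eta=D-nZ$, which lies in the lattice $\NS(S)+\Z\zeta$. Its component orthogonal to $Z$ is $\delta$, and
\[ \eta\cdot Z=k-u-n\epsilon \]
is bounded. So $\eta$ is bounded for the positive definite form $x\mapsto2(x\cdot Z)^2/Z^2-x^2$ on $\NS(S)\otimes\R$. As $t\to\infty$, these forms converge to the analogous positive definite form of $A$. Hence $\eta$ lies in a finite set independent of $t$. Now $\eta\cdot Z_t=t\,\eta\cdot A+O(1)$ is bounded, so $\eta\cdot A=0$ if $t$ is large. By the choice of $A$, it follows that $\eta\cdot Z=0$.

Therefore $k=u+n\epsilon\geq n\epsilon$. In particular $b\geq k\geq1$. Moreover $D^2\leq n^2(r+\epsilon)$, while $\sum n_i^2=rn^2+2nk+b$. By (\ref{equ.el}),
\[ n_j\geq2nk+b-n^2\epsilon\geq nk+b\geq n+1. \]
So $n_i>n$ for $i\leq j$, and $n_i=0<n$ for $j<i\leq r$. This gives $b\geq r$, which is impossible for large $t$.
\end{proof}

\section{Pinching and Contracting Curves}\label{sec.pinch}

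For a unimodular lattice $\Lambda$, let $M_\Lambda$ be the simply connected $4$-dimensional Poincar\'e complex with form $\Lambda$. We shall use Whitehead's classification, see \cite[Ch. V, \S 1]{mh}. A simply connected finite complex with $H^2$ free, $H^3=0$, $H^4=\Z$ and no higher cohomology is homotopy equivalent to a wedge of $2$-spheres with one $4$-cell attached. The attaching map is determined by the cup product form. If this form is the sum of $\Lambda$ and a zero form of rank $b$, the complex is thus equivalent to the wedge of $M_\Lambda$ with $b$ two-spheres.

\begin{defn}\label{def.pair}
Let $B\subset S$ be a connected curve with simple normal crossings. The pair $(S,B)$ is \emph{admissible} if
\begin{enumerate}
\item the components of $B$ are a basis of a primitive sublattice $L\subset H^2(S)$ containing a vector of positive square, and
\item every curve on $S$ meets $B$.
\end{enumerate}
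By the Hodge index theorem $L$ is nondegenerate. We write
\[ T=L^\perp\subset H^2(S),\qquad d=|\det L|=|\det T|. \]
For a component $C$ of $B$, let $C^*\in L^*\subset L\otimes\Q$ be the corresponding vector of the dual basis. An admissible pair is a \emph{marked tree} if $B$ is a tree of nonsingular rational curves with a distinguished component $C$ such that $(C^*)^2=a/d$, where $a$ is a positive integer prime to $d$.
\end{defn}

For a marked tree, the class of $C^*$ has order $d$ in $L^*/L$ and so generates this group. Hence $T^*/T\cong L^*/L$ is cyclic as well.

Blowing up a point of $B$ and passing to the reduced total transform preserves admissibility and changes neither $T$ nor $d$. We denote classes and their pullbacks by the same letter, and the total exceptional classes of successive blow-ups by $e_1,e_2,\ldots$.

\begin{lemma}\label{lem.pf}
If $(S,B)$ is admissible, then $L$ contains an ample class.
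\end{lemma}

\begin{proof}
The intersection matrix of $B$ is irreducible, with nonnegative entries off the diagonal. Its largest eigenvalue is positive and, by the Perron--Frobenius theorem, has an eigenvector with positive entries. A rational approximation of this vector is an effective $\Q$-divisor with support $B$ which is positive on each component of $B$. It is ample by condition (2) and the Nakai--Moishezon criterion.
\end{proof}

We say that a unimodular lattice $\Lambda$ \emph{extends} $T$ if it contains a primitive vector $h$ with $h^2>0$ and $h^\perp\cong T$. In that case $h^2=d$. Choose $\lambda\in\Lambda$ with $\lambda\cdot h=1$. Then $\Lambda=T\oplus\Z\lambda$ as groups, and $\lambda=\mu+h/d$ with $\mu\in T^*$. Since $T$ is primitive in the unimodular lattice $H^2(S)$, there is a $\zeta\in L^*$ with $\mu+\zeta\in H^2(S)$. For every $Z\in\zeta+L$,
\begin{equation}\label{equ.integral}
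Z^2-1/d=(\mu+Z)^2-\lambda^2\in\Z,
\end{equation}
and
\begin{equation}\label{equ.iso}
Z^2=1/d\quad\Longrightarrow\quad T\oplus\Z(\mu+Z)\cong\Lambda.
\end{equation}
Both statements persist, with the same $\mu$ and $\zeta$ and the enlarged lattice $L$, after blowing up points of $B$.

\begin{prop}[Pinching]\label{prop.pinch}
Let $(S,B)$ be admissible and let $\Lambda$ extend $T$. Then there is an irreducible projective surface $X$, birational to $S$, which is homotopy equivalent to the wedge of $M_\Lambda$ with $b_1(B)$ two-spheres.
\end{prop}

\begin{proof}
Take a general chain at a nonsingular point $p_1$ of $B$, with $p_2$ off the strict transform of $B$. By Lemma \ref{lem.pf} and (\ref{equ.integral}), Proposition \ref{prop.ample} applies with $\epsilon=1/d$. We obtain $Z\in\zeta+L$ and $r=Z^2-1/d$. We may assume that $r\geq3$ and that the degrees of $Z$ on the components of $B$ are as large as we please. Let $S'$ be the blow-up at $p_1,\ldots,p_r$, let $B'$ be the reduced total transform of $B$, and put
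\[ Z'=Z-e_1-\cdots-e_r,\qquad \xi=\mu+Z'\in H^2(S'). \]
Then $Z'^2=1/d$. The class $Z'$ has degree zero on the $(-2)$-curves $E_1,\ldots,E_{r-1}$, degree one on $E_r$, and positive degree on all other irreducible curves.

Contract $E_1,\ldots,E_{r-1}$. By \cite{artin}, this yields a normal projective surface $S''$ with one singular point, of the form $xy=z^r$. A positive multiple $kZ'$ is the pullback of a line bundle $\mathcal L$ on $S''$, which is ample by the Nakai--Moishezon criterion.

The image $B''$ of $B'$ has two branches at the singular point, coming from curves transverse to $E_1$ and to $E_{r-1}$. The functions $x$ and $y$ vanish along $E_i$ to the orders $r-i$ and $i$. So on the first branch $y$ has order one and $x$ has order at least two, and on the second branch the reverse holds. The two branches therefore form a node. Thus $B''$ is the nodal curve obtained by attaching the line $E_r$ to $B$ at $p_1$.

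The degree of $\mathcal L$ on each component of $B''$ is $k$ times the degree of the integral class $\xi$. Since $\operatorname{Pic}^0(B'')$ is divisible, $\mathcal L|_{B''}\cong\mathcal M^{\otimes k}$ for some line bundle $\mathcal M$. This bundle has degree one on $E_r$ and large degree on each component of the fixed curve $B$, so it is globally generated. Two general sections define a finite surjection
\[ \phi:B''\longrightarrow\PP^1,\qquad\phi^*\OO(1)\cong\mathcal M. \]

Let $X$ be the pushout of $S''\hookleftarrow B''\to\PP^1$. By Ferrand's theorem \cite[Thm. 5.4, Prop. 5.6]{ferrand}, a projective variety can be pinched along a finite morphism defined on a closed subscheme. Thus $X$ is a complete variety, and $S''\to X$ is finite, surjective and an isomorphism off $B''$. The bundles $\mathcal L$ and $\OO(k)$ patch to a line bundle on $X$ \cite[Thm. 2.2]{ferrand}. It is ample because its pullback to $S''$ is. So $X$ is an irreducible projective surface.

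Topologically, $X$ is the adjunction space of the composite $\phi':B'\to\PP^1$. It is simply connected because $S'$ and $\PP^1$ are and $B'$ is connected. We have $H^4(X)\cong H^4(S')$ and an exact sequence
\[ 0\to H^1(B')\to H^2(X)\to H^2(S')\oplus H^2(\PP^1)\to H^2(B')\to H^3(X)\to0. \]
The components of $B'$ are a basis of a primitive sublattice, so $H^2(S')\to H^2(B')$ is onto, with kernel $T$. In particular $H^3(X)=0$. The map $\phi'^*$ sends the generator of $H^2(\PP^1)$ to $\xi|_{B'}\neq0$. Hence there is an exact sequence
\[ 0\to H^1(B)\to H^2(X)\to T\oplus\Z\xi\to0, \]
in which the last map is the pullback to $S'$ and so preserves the forms. By (\ref{equ.iso}), $T\oplus\Z\xi\cong\Lambda$. Whitehead's classification finishes the proof.
\end{proof}

To obtain normal surfaces we contract instead of pinching. This uses the following modification of a marked tree. Blow up a general point of $C$, and then $j-1$ more times the point at which the newest exceptional curve meets the strict transform of $C$. Intersecting with the components of the total transform shows that the last exceptional curve $C_j$ has the dual vector
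\begin{equation}\label{equ.dual}
C_j^*=jC^*-e_1-\cdots-e_j,\qquad (C_j^*)^2=\frac{j(ja-d)}{d}.
\end{equation}

\begin{prop}[Contraction]\label{prop.contract}
Let $(S,B)$ be a marked tree and let $\Lambda$ extend $T$. Then $M_\Lambda$ is homotopy equivalent to a normal Moishezon surface which has at most one singular point and is an integral homology manifold.
\end{prop}

\begin{proof}
Since $C^*$ generates $L^*/L$, there are arbitrarily large $j$ with $jC^*\in\zeta+L$. For such $j$, the number $r=(C_j^*)^2-1/d$ is a positive integer, by (\ref{equ.integral}) and (\ref{equ.dual}). Blow up the first $r$ points of a general chain at a general point of $C_j$. Let $(S',B')$ be the resulting pair. The last exceptional curve $E$ is an end of the tree $B'$, and its dual vector $Z$ is $C_j^*$ minus the $r$ new exceptional classes. So $Z^2=1/d$, and $\xi=\mu+Z$ is integral.

Let $D$ be the tree formed by the components of $B'$ other than $E$. It is orthogonal to $Z$, hence negative definite. By Cramer's rule its determinant has absolute value $d\,Z^2=1$. By Grauert's criterion \cite{grauert}, $D$ contracts to a point of a normal surface $X$. The link of this point is a plumbing of spheres along a unimodular tree, and thus an integral homology sphere. The space $X=S'/D$ is simply connected and has $H^3(X)=0$. Finally $H^2(X)=D^\perp=T\oplus\Z\xi\cong\Lambda$ by (\ref{equ.iso}).
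\end{proof}

\section{A Series of Extremal Elliptic Surfaces}\label{sec.elliptic}

We refer to \cite{ss} for the standard facts on elliptic surfaces used here. Let $m\geq3$ be odd, and let $S_m\to\PP^1$ be the relatively minimal elliptic surface
\[ y^2=x^3+(t^m-2)x^2+x. \]
It is simply connected. Its discriminant is $16t^m(t^m-4)$, and $\chi(\OO)=(m+1)/2$. The singular fibers are of type $I_m$ at $t=0$, of type $I_1$ at the roots of $t^m=4$, and of type $I^*_{4m}$ at $t=\infty$. We have $b^+=m$ and $h^{1,1}=5m+5$.

The zero section $O$ and the fiber components span a lattice of rank $5m+5$ and determinant $\pm4m$. So the Mordell--Weil group is finite. It embeds into the component group $(\Z/2)^2$ of the additive fiber. Since $t^m(t^m-4)$ is not a square, $P=(0,0)$ is its only nonzero element. Therefore $|\det\NS(S_m)|=m$. The transcendental lattice $T_m=\NS(S_m)^\perp$ is positive definite of rank $m-1$ and determinant $m$, and $T_m\otimes\C=H^{2,0}\oplus H^{0,2}$.

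\begin{lemma}\label{lem.tree}
A blow-up of $S_m$ carries a marked tree with $T=T_m$.
\end{lemma}

\begin{proof}
Let $\Theta_0,\ldots,\Theta_{m-1}$ be the components of the fiber at $0$, in cyclic order, where $\Theta_0$ meets $O$. The sections $O$ and $P$ are disjoint and have square $-(m+1)/2$. As $m$ is odd, $P$ meets $\Theta_0$. Since $P$ has height zero, its correction term at $\infty$ is $2\chi(\OO)=m+1$. So $O$ and $P$ meet simple components at opposite ends of the fiber $I^*_{4m}$.

Remove from that fiber the double component which leaves a configuration $D_{2m+1}$ meeting $O$ and a configuration $D_{2m+3}$ meeting $P$. These two configurations, together with $O$, $P$ and $\Theta_0,\ldots,\Theta_{m-2}$, form a tree of $5m+5$ rational curves. Blow up $P\cap\Theta_0$, and then twice more the point at which the newest exceptional curve meets $\Theta_0$. Let $B$ be the reduced total transform of the tree. It contains the chain $P,E_1,E_2,C,\Theta_0$, with self-intersections $-(m+3)/2,-2,-2,-1,-5$.

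We diagonalize the intersection matrix of $B$ over $\Q$, working from the ends towards $C$. Eliminating $D_n$, of determinant $\pm4$, raises the square of a curve attached to a short leg by $n/4$. Eliminating $A_n$, of determinant $\pm(n+1)$, raises the square of a curve attached to an end by $n/(n+1)$. Eliminating a curve of square $-c$ raises that of its neighbor by $1/c$. On one side of $C$ we obtain successively
\[ O:\ -\tfrac14,\qquad \Theta_0:\ -5+4+\tfrac{m-2}{m-1}=-\tfrac1{m-1}, \]
and on the other side
\[ P:\ -\tfrac34,\qquad E_1:\ -\tfrac23,\qquad E_2:\ -\tfrac12. \]
Thus both sides have determinant $\pm1$, and $C$ is left with $-1+(m-1)+2=m$. Consequently $|\det L|=m$ and $(C^*)^2=1/m$. Comparing ranks and determinants, we see that $L$ is the whole N\'eron--Severi lattice. In particular $L$ is primitive, and every curve meets $B$.
\end{proof}

The next computation is of Sebastiani--Thom type. Here $A_{m-1}$ denotes the positive definite lattice $(1,\ldots,1)^\perp\subset\Z^m$.

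\begin{lemma}\label{lem.root}
There is an isometry $T_m\cong A_{m-1}$.
\end{lemma}

\begin{proof}
Both lattices have rank $m-1$ and determinant $m$, so it suffices to embed $A_{m-1}$ in $T_m$. Put $f=t^m-w^2$, $g=2-x-x^{-1}$ and
\[ W_c=\{f(w,t)=g(x)-c\}\subset\C^2\times\C^*. \]
The surface $W_0$ has one singular point $o=(0,0,1)$, of type $A_{m-1}$. The substitution $w=y/x$ identifies $W_0-\{o\}$ with an open subset of $S_m$. This subset misses $O$, the fiber at $\infty$ and $\Theta_1,\ldots,\Theta_{m-1}$, which together span $\NS(S_m)\otimes\Q$. Hence every $2$-cycle in $W_0-\{o\}$ defines a class in $T_m$.

Let $c>0$ be small. The function $g-c$ has two simple zeros $x_\pm$ on the unit circle. Let $\gamma_1$ and $\gamma_2$ be the arcs of the circle from $x_-$ to $x_+$ through $1$ and through $-1$, respectively. The map $(w,t)\mapsto(e^{z/2}w,e^{z/m}t)$ carries $\Phi=f^{-1}(-1)$ to $f^{-1}(-e^z)$. Take $z=\log(c-g(x))$, with imaginary part $0$ on $\gamma_1$ and $\pi$ on $\gamma_2$. A class $a\in H_1(\Phi)\cong\Z^{m-1}$ then sweeps out a $2$-cycle $s_i(a)$ in $W_c$ over $\gamma_i$, which is coned off at the two points $(0,0,x_\pm)$.

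Near these points $(w,t)$ are coordinates on $W_c$. In them, the cycles are cones over cycles in the pages of the Milnor open book of $f$. Suppose that the cone on $a$ lies at the angle $\theta$ and the cone on $b$ at the angle $\theta'$, with $0<\theta'-\theta<2\pi$. If both are oriented outwards, or both inwards, their intersection number is the Seifert form $\ell(a,b)$ of the $(2,m)$ torus knot. Pushing $\gamma_i$ off itself, with the end points fixed, increases the angle at one end and decreases it at the other. It follows that
\[ s_1(a)\cdot s_2(b)=2\ell(a,b),\qquad s_i(a)\cdot s_i(b)=\ell(a,b)+\ell(b,a). \]
In a standard basis $\ell$ has the matrix $-\Sigma$, where $\Sigma$ has entries $1$ on the diagonal, $-1$ directly above it and $0$ elsewhere. The sign is as stated because the cycles $s_1(a)$ lie in the Milnor fiber $F_o\subset W_c$ of $o$, whose form is negative definite. They span $H_2(F_o;\Q)$.

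Let $|\cdot|$ be the norm defined by $\Sigma+\Sigma^t$, the Gram matrix of $A_{m-1}$. The Coxeter transformation $\tau=-\Sigma^{-1}\Sigma^t$ preserves this norm and has characteristic polynomial $1+X+\cdots+X^{m-1}$. Since $m$ is odd, $1+\tau$ is invertible over $\Z$. Put
\[ u(a)=s_1(2a)-s_2(a-\tau a). \]
From $\Sigma(1-\tau)=\Sigma+\Sigma^t$ we see that $u(a)$ is orthogonal to all $s_1(b)$. Therefore
\[ u(a)^2=4|a|^2-|a-\tau a|^2=|a+\tau a|^2, \]
so the classes $u(a)$ form a copy of $A_{m-1}$.

These classes map to zero in $H_2(F_o,\partial F_o)\cong\operatorname{Hom}(H_2(F_o),\Z)$. They are thus represented by cycles outside the Milnor ball and inside a large compact set independent of $c$. By Ehresmann's theorem, that part of $W_c$ is diffeomorphic, preserving orientation, to the corresponding part of $W_0-\{o\}$. This gives the embedding.
\end{proof}

Sublattices of $T_m$ are obtained by regluing the fibration by translations, as in Kodaira's construction \cite{kodaira} of Tate--Shafarevich twists. We include a direct argument.

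\begin{lemma}\label{lem.twist}
For every homomorphism $\alpha:T_m\to\Q$ there is a simply connected nonsingular projective surface, of Picard number $5m+5$, whose transcendental lattice is isometric to $\alpha^{-1}(\Z)$.
\end{lemma}

\begin{proof}
Over a small disc $U$ of regular values, $S_m$ is the quotient of $U\times\C$ by a holomorphically varying lattice. Let $(t,z)$ be the coordinates. Given a smooth complex function $\psi$ with compact support in $U$, declare $dt$ and $dz+\psi\,d\bar t$ to be of type $(1,0)$. The span of these forms is invariant under the lattice and generates a differential ideal. We obtain a new complex structure $S_\psi$ on the oriented manifold $S_m$.

A holomorphic $2$-form on $S_m$ has the shape $\omega=g_\omega(t)\,dt\wedge dz$ over $U$. The form $\omega+g_\omega\psi\,dt\wedge d\bar t$ is closed and of type $(2,0)$ on $S_\psi$, hence holomorphic. Its class is
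\[ [\omega]+\Big(\int_Ug_\omega\psi\,dt\wedge d\bar t\Big)F, \]
where $F$ is the class of a fiber. These are all the holomorphic $2$-forms of $S_\psi$, since $b^+=2p_g+1$ for surfaces with even $b_1$.

The map $\omega\mapsto g_\omega$ is injective. So we can choose $\psi$ such that the integral equals $\alpha([\omega])$ for all $\omega$, where $\alpha$ is extended linearly. Then $H^{2,0}\oplus H^{0,2}$ of $S_\psi$ is the complexification of
\[ \Gamma=\{v+\alpha(v)F : v\in T_m\otimes\Q\}. \]
By the Lefschetz theorem on $(1,1)$-classes, $\NS(S_\psi)$ consists of the integral classes orthogonal to $\Gamma$. It contains a class of positive square, so $S_\psi$ is projective \cite[Thm. IV.6.2]{bhpv}. The transcendental lattice consists of the integral classes in $\Gamma$. Intersecting with $[O]$ shows that $v+\alpha(v)F$ is integral if and only if $\alpha(v)\in\Z$ and $v\in T_m$. Finally, $(v+\alpha(v)F)^2=v^2$.
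\end{proof}

\section{Proof of the Realization Theorems}\label{sec.proof}

To reach the even forms, we add negative directions to $T$ one at a time.

\begin{lemma}\label{lem.even}
Let $m\geq1$ be odd and $q\geq0$. There is a marked tree for which $T$ is even of signature $(m-1,q)$. If $q$ is odd, one can arrange that $d$ is twice an odd prime.
\end{lemma}

\begin{proof}
For $q=0$, take a line in $\PP^2$ if $m=1$, and use Lemmata \ref{lem.tree} and \ref{lem.root} otherwise. Suppose that $(S,B)$ and $C$ have been constructed for some $q$, with $(C^*)^2=a/d$. We may assume that $a$ is odd. Indeed, if $a$ is even, then $d$ is odd, and we replace $C$ by the curve $C_j$ of (\ref{equ.dual}) for a large $j\equiv1 \pmod{2d}$.

Choose $\xi\in H^2(S)$ whose projection to $L\otimes\Q$ is $C^*$. Let $k>a/d+1$ be an integer with
\begin{equation}\label{equ.k}
k\equiv\xi^2\pmod 2,\qquad k\equiv1\pmod a.
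\end{equation}
Blow up the first $k$ points of a general chain at a general point of $C$, obtaining $S'$. Let $B'$ be the reduced total transform of $B$ with the last exceptional curve $E_k$ \emph{left out}. This is a tree, and its components are a basis of a primitive sublattice $L'$. The orthogonal complement of $L'$ is, as a group,
\[ T'=T\oplus\Z(\xi-e_1-\cdots-e_k). \]
It is even by (\ref{equ.k}). The part of the new generator orthogonal to $T$ has square $a/d-k<0$. So $T'$ has signature $(m-1,q+1)$, and
\[ d'=|\det T'|=dk-a. \]
Since $b^+(S')=m$, the lattice $L'$ contains a vector of positive square.

We check that every curve on $S'$ meets $B'$. This is clear for $E_k$ and for the components of $B'$. Any other irreducible curve is the strict transform of a curve $D$ on the surface before the last blow-up. If it misses $B'$, then $D$ meets the total transform of $B$ exactly in the point $p_k$. The projection of $D$ to the span of that total transform is then a positive multiple of $E_{k-1}^*$, and $(E_{k-1}^*)^2=a/d-(k-1)<0$. The remaining part of $D$ has nonpositive square by the Hodge index theorem. Thus $D^2<0$, which is impossible because $p_k$ is not special. So $(S',B')$ is admissible.

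The vector dual to the strict transform of $C$ is
\[ \frac1{d'}\big(dk\,C^*-a(e_1+\cdots+e_k)\big), \]
since this class is orthogonal to $T'$ and has the required degrees on the components of $B'$. Its square is $ak/d'$. By (\ref{equ.k}), $d'$ is prime to each of $a$, $k$ and $d$. So we have again a marked tree.

Finally, suppose that $q+1$ is odd. The form of an even lattice is alternating modulo $2$. The dimension of its radical, which is the $2$-rank of the discriminant group, therefore has the parity of the rank. Both discriminant groups here are cyclic, so $d$ is odd and $d'$ is even. As $k$ runs through the solutions of (\ref{equ.k}), the number $d'/2$ runs through an arithmetic progression with difference $ad$ whose terms are prime to $ad$. By Dirichlet's theorem, it is an odd prime for suitable $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Statement (2) implies (1) by Lemma \ref{lem.odd}. If $X$ is as in (3), then a resolution $Y$ of $X$ is projective, and $H^2(X;\Q)$ is the orthogonal complement of the negative definite span of the exceptional curves. So $b^+(X)=b^+(Y)$ is odd.

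Conversely, let $\Lambda$ be the form of $M$, of signature $(m,q)$ with $m$ odd. A marked tree has $b_1(B)=0$. By Propositions \ref{prop.pinch} and \ref{prop.contract}, both (2) and (3) therefore hold whenever $\Lambda$ extends the lattice $T$ of a marked tree.

Suppose first that $\Lambda$ is odd. By hypothesis and the classification of indefinite unimodular forms \cite[Ch. II]{mh}, it is diagonal. If $q=0$ and $m=1$, we take $\PP^2$. If $q=0$ and $m\geq3$, then $\Lambda=\Z^m$ extends $A_{m-1}$, with $h=(1,\ldots,1)$, and Lemmata \ref{lem.tree} and \ref{lem.root} apply. If $q>0$, we blow up $q$ nonsingular points of the surfaces just obtained.

Now suppose that $\Lambda$ is even. Then it is indefinite and $q\equiv m\pmod 8$. In particular $q$ is odd. Take the marked tree of Lemma \ref{lem.even}, with $d=2p$ for an odd prime $p$. The discriminant quadratic form of $T$ is the sum of a form on $\Z/2$ and a form on $\Z/p$. There are two nondegenerate forms on $\Z/2$, with normalized Gauss sums $e^{\pm\pi i/4}$. There are two on $\Z/p$, whose Gauss sums differ by a sign. The four possible sums are thus distinguished by their Gauss sums. By Milgram's formula \cite[App. 4]{mh}, the normalized Gauss sum of an even lattice of signature $\sigma$ is $e^{2\pi i\sigma/8}$. Since $\sigma(T)=m-1-q\equiv-1\pmod 8$, the lattice $T$ has the same discriminant form as $\langle-d\rangle$.

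Hence there is a $\mu\in T^*$ with $\mu^2\equiv-1/d \pmod{2\Z}$. Adjoin a vector $h$ orthogonal to $T$ with $h^2=d$, and consider the lattice $T\oplus\Z(\mu+h/d)$. It is even and unimodular of signature $(m,q)$, so it is isometric to $\Lambda$. It contains $h$ as a primitive vector with $h^\perp=T$. Thus $\Lambda$ extends $T$.
\end{proof}

For definite forms we use Kneser neighbors. Two unimodular lattices in the same rational quadratic space are \emph{$p$-neighbors} if their intersection has index $p$ in each. Hsia and J\"ochner \cite[Cor. 4.1]{hj} proved that every odd positive definite unimodular lattice of rank $m\geq3$ is isometric to a $p$-neighbor of $\Z^m$ for infinitely many primes $p$. See \cite[\S 1.3]{chenevier} for this formulation and a quantitative version.

\begin{proof}[Proof of Theorem \ref{thm.stable}]
In both statements the condition is necessary by Lemma \ref{lem.odd}. In view of Theorem \ref{thm.main}, it remains to treat a positive definite unimodular lattice $\Lambda$ of odd rank $m\geq3$. Such a lattice is odd. So we may assume that it is a $p$-neighbor of $\Z^m$ for an odd prime $p$. Then
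\[ \Lambda=(\Lambda\cap\Z^m)+\Z\,v/p,\qquad v\in\Z^m,\quad v\notin p\Z^m. \]
After changing the sign of one coordinate, if necessary, the sum of the coordinates of $v$ is prime to $p$. Then every vector of $\Lambda$ with coordinate sum zero lies in $\Z^m$.

Let $h$ be a primitive vector of $\Lambda$ proportional to $(1,\ldots,1)$. We have just seen that $h^\perp=\Lambda\cap A_{m-1}$. This subgroup has index $1$ or $p$ in $A_{m-1}\cong T_m$, so it equals $\alpha^{-1}(\Z)$ for some $\alpha:T_m\to\Q$. By Lemma \ref{lem.twist}, $h^\perp$ is the transcendental lattice of a simply connected nonsingular projective surface $S$.

Choose a basis $a_1,\ldots,a_\rho$ of $\NS(S)$ with $a_1$ ample. For large $k$, the classes
\[ (k+1)a_1+a_2,\quad ka_1+a_2,\quad ka_1+a_3,\quad\ldots,\quad ka_1+a_\rho \]
are very ample and again form a basis. Let $B$ be the union of general members of these linear systems. Then $(S,B)$ is admissible with $T\cong h^\perp$, so $\Lambda$ extends $T$. Proposition \ref{prop.pinch} gives both assertions.
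\end{proof}

\section{Examples and Remaining Cases}

The table lists some forms to which Theorem \ref{thm.main} applies. Each is the cup product form of a projective Poincar\'e complex, and the last column gives a reason why no simply connected nonsingular surface has it. The hyperbolic plane is denoted by $U$.
\[
\begin{array}{l|c|l}
\text{Form} & (b^+,b^-) & \text{Obstruction in the nonsingular case}\\ \hline
\Z^m,\ m\geq3\text{ odd} & (m,0) & \text{Bogomolov--Miyaoka--Yau}\\
2E_8\oplus3U & (19,3) & \text{Bogomolov--Miyaoka--Yau}\\
(-E_8)\oplus U & (1,9) & \text{Rokhlin}\\
2(-E_8)\oplus U & (1,17) & \text{Donaldson}
\end{array}
\]
The first two rows are the forms of $\#m\,\C P^2$ and of the $K3$ surface with reversed orientation. By the proof of Theorem \ref{thm.hodge}, all of these varieties have pure cohomology. The diagonal forms show that every pair $h^{2,0}\geq0$, $h^{1,1}\geq1$ occurs as the Hodge numbers of a simply connected projective surface with Poincar\'e duality. Theorem \ref{thm.stable} applies in addition to $E_8\oplus\Z$, to the shorter Leech lattice of rank $23$, and to every other positive definite unimodular lattice of odd rank.

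The signature of a $K3$ surface with du Val singularities lies between $-16$ and $3$, and the examples in \cite{banagl} realize every value except $3$. This value is attained too. The surface $S_3$ is a $K3$ surface. On it, the zero section and the fiber components which miss the zero section form a configuration $A_1+A_2+D_{16}$, and contracting these curves gives signature $-16+19=3$. The surface is classical, and we claim no novelty for this example.

Two questions remain open. The first is whether a nondiagonalizable definite form of odd rank can always be realized without additional spheres. In our construction the spheres come from $b_1(B)$, and we do not know how to find enough rational curves on the surfaces of Lemma \ref{lem.twist}. The second is whether the conclusions (2) and (3) of Theorem \ref{thm.main} can be achieved by a single surface, that is, by a normal projective homology manifold.

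\end{document}
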